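\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Br}{\mathbf{B}}
\newcommand{\e}{\mathrm{e}}
\newcommand*\dd{\mathop{}\!\mathrm{d}}

\title[Sampling Consistent Brownian Spatial Coalescents]{A Short Proof of the Classification of Sampling Consistent Brownian Spatial Coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

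\begin{abstract}
A Brownian spatial coalescent is a Markov process of merging lineages on the $d$-dimensional torus which, given the times and places of the mergers, move along independent Brownian bridges. Koepernik showed that a label invariant process of this kind is sampling consistent exactly when its transition measures are Lebesgue measure times the rates of a $\Xi$-coalescent. We give a short proof from the axioms, in every dimension and with simultaneous multiple mergers allowed.

The main observation is that consistency survives conditioning on a long period without mergers. In the limit, the unknown sampling measures are replaced by a quasi-stationary law, and one derivative at time zero shows that the transition measures obey the same recursion as non-spatial rates. We include short proofs that transition measures exist and are unique, and that the Brownian spatial $\Xi$-coalescent exists.
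\end{abstract}

\maketitle

\section{Introduction}

If we sample a few individuals from a haploid population and follow their ancestors into the past, their lines of descent fuse whenever a common ancestor is met. The resulting random process is a coalescent. Any model of this kind has to pass one test: forgetting a member of the sample must leave the genealogy of a smaller sample. Without space, the Markov models that pass this test are classical. Koepernik \cite{K} solved the corresponding problem for Brownian lineages on a torus, and the purpose of this note is a simpler proof of that theorem. We first recall the non-spatial result, which is the only theorem about coalescents that we take from the literature.

\subsection{Coalescents}
Write $\cP_n$ for the set of partitions of $[n]=\{1,\dots,n\}$, $0_n$ for the partition into singletons, and $|\pi|$ for the number of blocks of $\pi$. A \emph{merger} of $n$ lineages is a partition $\pi\in\cP_n\setminus\{0_n\}$, whose blocks list the lineages that fuse. A non-spatial coalescent is a Markov chain that performs the merger $\pi\in\cP_n$ at rate $\lambda_\pi$ whenever it has $n$ lineages. We assume that $\lambda_\pi$ depends only on the block sizes of $\pi$.

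A partition $\pi\in\cP_n$ extends to $[n+1]$ in $|\pi|+1$ ways. We write $\pi+B$ if $n+1$ joins the block $B\in\pi$, and $\pi^*$ if it forms a singleton. Deleting the last lineage always leaves a chain with the same rates if and only if
\begin{equation}\label{eq:rates}
\lambda_\pi=\lambda_{\pi^*}+\sum_{B\in\pi}\lambda_{\pi+B}\qquad\text{for all mergers }\pi .
\end{equation}
The solutions include Kingman's coalescent \cite{Ki} and the $\Lambda$-coalescents \cite{DK,Pi,Sa}. To describe all of them, let $\triangle=\{u_1\ge u_2\ge\dots\ge0:\sum_i u_i\le1\}$.

\begin{theorem}[\cite{MS,Sch}]\label{thm:xi}
Non-negative rates satisfy \eqref{eq:rates} if and only if there is a finite measure $\Xi=a\delta_0+\Xi_0$ on $\triangle$, with $\Xi_0(\{0\})=0$, such that
\[
\lambda_\pi=a\mathbf 1_{\{m=1,\,k_1=2\}}+\int_\triangle\sum_{l=0}^s\binom sl\Big(1-\sum_iu_i\Big)^{s-l}\!\!\sum_{\substack{i_1,\dots,i_{m+l}\\ \mathrm{distinct}}}\!\!u_{i_1}^{k_1}\cdots u_{i_m}^{k_m}u_{i_{m+1}}\cdots u_{i_{m+l}}\,\frac{\Xi_0(\dd u)}{\sum_iu_i^2}
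\]
whenever $\pi$ has $s$ singletons and further blocks of sizes $k_1,\dots,k_m\ge2$. The chain with these rates is the \emph{$\Xi$-coalescent}.
\end{theorem}

\subsection{The Brownian Spatial Coalescent}
Now let each lineage carry a location in the torus $E=\R^d/\Z^d$, $d\ge1$. A \emph{Brownian spatial coalescent} is a Feller process of merging lineages with the following property. Given which lineages merge, and when and where they do so, the lineages travel between these events along independent Brownian bridges. Formal definitions, which are those of \cite{K}, are in Section~\ref{sec:setup}.

The role of the rate $\lambda_\pi$ is taken by a finite \emph{transition measure} $\nu_\pi$, which weighs the places where the new lineages are created. For example, two lineages started at $x_1$ and $x_2$ merge at time $s$ and place $z$ with probability proportional to
\[
\e^{-|\nu_\pi|s}\,p_s(x_1,z)\,p_s(x_2,z)\,\nu_\pi(\dd z)\dd s,\qquad \pi=\{\{1,2\}\},
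\]
where $p$ is the heat kernel and $|\cdot|$ denotes total mass. The general formula, which expresses the whole law through the $\nu_\pi$, is in Definition~\ref{def:nu}.

\begin{theorem}[{\cite[Theorem 1.7]{K}}]\label{thm:nu}
Each label invariant Brownian spatial coalescent has exactly one family of transition measures.
\end{theorem}

\subsection{Sampling Consistency}
The process is \emph{sampling consistent} if, for any $n$ initial locations $x$, we can add a lineage at a random location, with some law $\mu_x$, without changing the law of the first $n$ lineages. The main result of \cite{K} is the following.

\begin{theorem}[{\cite[Theorem 1.11]{K}}]\label{thm:main}
For a label invariant Brownian spatial coalescent, the following are equivalent.
\begin{enumerate}
\item[(i)] It is sampling consistent.
\item[(ii)] Its transition measures are $\nu_\pi(\dd z)=\lambda_\pi\dd z$, where $(\lambda_\pi)$ are the rates of the $\Xi$-coalescent for some finite measure $\Xi$ on $\triangle$.
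\end{enumerate}
\end{theorem}

Every $\Xi$ occurs, and the process in (ii) is called the \emph{Brownian spatial $\Xi$-coalescent}.

\begin{proposition}[{\cite[Lemma 2.12 and Theorem 2.14]{K}}]\label{prop:exist}
For every finite measure $\Xi$ on $\triangle$ there is a label invariant Brownian spatial coalescent with the transition measures in \textup{(ii)}.
\end{proposition}

The difficulty in deducing (ii) from (i) is that nothing is known about the measures $\mu_x$, and that the $\nu_\pi$ could be singular. We never identify $\mu_x$. Instead we call an initial law for $n+1$ lineages \emph{admissible} if the first $n$ lineages then evolve as the coalescent itself, and argue in three steps.
\begin{enumerate}
\item An admissible law stays admissible if we run the process for a time $t$ and condition on seeing no merger. As $t\to\infty$ the conditioned law tends to a quasi-stationary law $\rho_{n+1}$, which is therefore admissible.
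\item Comparing two nested events shows that the marginal of $\rho_{n+1}$ is $\rho_n$.
\item A derivative at time zero now gives \eqref{eq:rates} with measures in place of numbers. This recursion forces the measures to be uniform.
\end{enumerate}

\subsection{Related Literature}
The closest work is \cite{K}, to which the model and the three results above are due. Necessity is proved there (Section 3.3.2) by sorting out which mergers are possible, proving absolute continuity, identifying $\mu_x$, and then treating binary, simultaneous binary and larger mergers in turn. That argument rests on a rigidity lemma for mixtures of Brownian bridges, proved with characteristic functions (Appendix B). Lemmas~\ref{lem:yaglom}--\ref{lem:rec} below replace these steps, except for the closing induction over block sizes, whose idea we keep.

Two further ideas come from \cite{K}. Transition measures are found by computing one probability both from the bridges and from the Markov property, and dividing out the heat kernels at the leaves. Sufficiency is proved by integrating out the branch of the extra leaf. We shorten the first argument with a test function that removes the need to track null sets and impossible forests. The Gaussian integrals over trees in \cite[Appendix E]{K} are replaced by an estimate at the first merger.

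That Markov processes with the same bridges are Doob transforms of one another, as in \eqref{eq:survive} below, is a principle found in \cite{BL,F}. The limit in step (1) is a Yaglom limit; see \cite{MV} for a survey. Running Brownian motion along a coalescent tree is the familiar way to sample from a Fleming--Viot process \cite{BBMST,DK}. Consistent coalescents with finitely many types are classified in \cite{GKNP,JKR}, under the stronger requirement that the extra lineage may have any type.

\subsection{Conclusion and Outlook}
The proof of necessity needs only one admissible law for each $n$. So (ii) already follows if, for each $n$, consistency holds at a single configuration $x$. Moreover, Section~\ref{sec:proofs} contains no Gaussian computation, which may help with the more general motions proposed in \cite[Section 1.7.2]{K}. We do not revisit the other results of \cite{K}, such as the uniqueness of $\mu_x$, the drift representation, or the connection with population models.

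\subsection{Structure}
Section~\ref{sec:setup} contains the definitions. Theorems~\ref{thm:nu} and~\ref{thm:main} are proved in Section~\ref{sec:proofs}. Proposition~\ref{prop:exist}, on which they do not depend, is proved in Appendix~\ref{app}.

\section{Setup}\label{sec:setup}

\subsection{Spatial Coalescents}
For a finite set $\Pi$, let $E^\Pi_\circ$ be the set of $x\in E^\Pi$ in which no pair of coordinates coincides if $d\ge2$, and at most one pair if $d=1$. It is open and has full Lebesgue measure. The state space $\cX$ is the disjoint union of the $E^\Pi_\circ$ over all partitions $\Pi$ of finite subsets of $\N$. Thus a state records a partition, whose blocks are the lineages, and a location for each block.

\begin{definition}
A \emph{spatial coalescent} is a time-homogeneous Markov process $X$ on $\cX$, with laws $(\P^x)$, whose paths are right-continuous, whose semigroup preserves $C_b(\cX)$, and whose partition $\Pi_t$ changes only by merging blocks. It is \emph{label invariant} if any renaming of the initial blocks, extended to their unions, turns the process started at $x$ into the process started at the renamed state.
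\end{definition}

Such a process is strong Markov \cite[Theorem I.8.11]{BG}. The time $\sigma\le\infty$ of its first merger is positive by right-continuity. We write $\P^\rho=\int\P^x\rho(\dd x)$. All our coalescents are label invariant, so it suffices to start them from the partition $0_n$ and a point $x\in E^n_\circ$. A symmetric function on each $E^n_\circ$ will be regarded as a function on $\cX$.

Given a state whose partition lies in $\cP_{n+1}$, delete $n+1$ from its block, and discard that block if it becomes empty. This is a continuous map, which we denote by a prime. Thus $X'$ is the process of the first $n$ lineages. We write $\sigma'$ for its first merger time, and $\rho'$ for the image of a law $\rho$. For $x\in E^n$ and $y\in E$ put $xy=(x_1,\dots,x_n,y)$.

\begin{definition}\label{def:cons}
A label invariant spatial coalescent is \emph{sampling consistent} if for all $n\ge1$ and $x\in E^n_\circ$ there is a probability measure $\mu_x$ on $\{y:xy\in E^{n+1}_\circ\}$ with
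\[
\int\P^{xy}(X'\in\cdot\,)\,\mu_x(\dd y)=\P^x .
\]
\end{definition}

\subsection{Brownian Spatial Coalescents}
We write $p_t(x,y)$ for the heat kernel on any power of $E$. It is symmetric, continuous and positive, it is bounded away from zero for $t\ge1$, and $p_t\to1$ uniformly as $t\to\infty$. Let $\Br^a$ be the law of Brownian motion from $a$. Let $\Br^{a,b}_t$ be the law of the bridge of duration $t$ from $a$ to $b$, \emph{multiplied by} $p_t(a,b)$. With $\otimes$ denoting concatenation of paths, the Chapman--Kolmogorov equation gives
\begin{equation}\label{eq:CK}
\int\Br_s^{a,z}\otimes\Br_t^{z,b}\dd z=\Br_{s+t}^{a,b},\qquad\int\Br_s^{a,z}\otimes\Br^z\dd z=\Br^a .
\end{equation}

A \emph{decorated forest} with $n$ leaves is a pair $f=(\gamma,\xi)$. Here $\gamma$ is a right-continuous path in $\cP_n$ that starts at $0_n$ and moves by merging blocks, and $\xi$ assigns a location $\xi_v\in E$ to each block $v$ created by a merger. Each block $v$ that occurs in $\gamma$ is a \emph{branch}. It lives for a time $t_v\le\infty$, after which it is absorbed into its parent $\hat v$. Given $x\in E^n$, put $\xi_{\{i\}}=x_i$, and define a finite measure on paths of the whole system by letting the branches move independently:
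\[
W^x_{\gamma,\xi}=\prod_{v:\,t_v<\infty}\Br_{t_v}^{\xi_v,\xi_{\hat v}}\prod_{v:\,t_v=\infty}\Br^{\xi_v}.
\]
The decorated forest $D$ of the process $X$ consists of the path $(\Pi_t)$ and the location of each new block at the time of its creation. We write $D_t$ for the decorated forest of $(X_{t+u})_{u\ge0}$.

\begin{definition}\label{def:BSC}
A spatial coalescent is a \emph{Brownian spatial coalescent} if, under each $\P^x$, the conditional law of $X$ given $D=(\gamma,\xi)$ is $W^x_{\gamma,\xi}/|W^x_{\gamma,\xi}|$.
\end{definition}

Suppose that for each merger $\pi\in\cP_n$ we have a finite measure $\nu_\pi$ on $E_\circ^{\{B\in\pi:|B|\ge2\}}$. Assume that the family is \emph{symmetric}, meaning that permuting $[n]$ carries $\nu_\pi$ to the measure of the permuted partition. (In \cite{K} such a family is indexed by $n$ and the block sizes.) Suppose also that we have numbers $\beta_n\ge0$, with $\beta_n=0$ exactly when all $\nu_\pi$, $\pi\in\cP_n$, vanish. For $x\in E^n_\circ$ put
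\begin{equation}\label{eq:Q}
Q^x=\sum_{\pi_1,\dots,\pi_r}\int W^x_{\gamma,\xi}\,\prod_{j=1}^r\e^{-\beta_{n_j}(s_j-s_{j-1})}\,\nu_{\pi_j}(\dd\xi^{(j)})\dd s_j .
\end{equation}
The sum is over sequences of $r\ge0$ mergers $\pi_j\in\cP_{n_j}$ with $n_1=n$, $n_{j+1}=|\pi_j|$ and $\beta_{n_{r+1}}=0$. The path $\gamma$ performs them at the times $0=s_0<s_1<\dots<s_r$, its blocks being numbered by their least elements, and $\xi^{(j)}$ lists the locations of the blocks created at time $s_j$.

\begin{definition}\label{def:nu}
A Brownian spatial coalescent has \emph{transition measures} $(\nu_\pi)$ if, for the choice $\beta_n=\sum_{\pi\in\cP_n\setminus\{0_n\}}|\nu_\pi|$, each $Q^x$ is finite and $\P^x=Q^x/|Q^x|$.
\end{definition}

This is the formula of \cite[Theorem 2.14]{K}. It has a convenient recursive form. Write $w\in E^\pi$ as $w=(y,z)$, where $y$ holds the locations of the singletons of $\pi$ and $z$ those of the other blocks, and put
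\[
\kappa_\pi(\dd w)=\dd y\,\nu_\pi(\dd z).
\]
This measure on $E^\pi$ is carried by $E^\pi_\circ$. Define $w^\pi\in E^n$ by $w^\pi_i=w_B$ for $i\in B$, so that $w^\pi$ is the configuration just before a merger that results in $w$. If $\beta_n=0$ then $Q^x=\Br^x$. Otherwise, cutting the branches in \eqref{eq:Q} at time $s_1$ by means of \eqref{eq:CK} gives
\begin{equation}\label{eq:Qrec}
Q^x=\sum_{\pi\in\cP_n\setminus\{0_n\}}\int_0^\infty\e^{-\beta_ns}\int\Br_s^{x,w^\pi}\otimes Q^w\,\kappa_\pi(\dd w)\dd s .
\end{equation}
These two rules determine $Q^x$ by induction on $n$, and show that $Q^x\neq0$.

\section{Proofs}\label{sec:proofs}

Throughout this section we fix a label invariant Brownian spatial coalescent.

\subsection{Characterisation by Transition Measures}
We first describe the process up to its first merger. The normalisation in the following proposition differs from that in Definition~\ref{def:nu}, and is the one suited to sampling consistency.

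\begin{proposition}\label{prop:first}
There are $(\beta_n)$ and $(\nu_\pi)$ as in \eqref{eq:Q}, and on each $E^n_\circ$ a finite symmetric probability density $N$, bounded away from zero, such that for all $x\in E^n_\circ$, $t>0$ and mergers $\pi\in\cP_n$,
\begin{align}
N(x)\,\P^x(\sigma>t,\ X_t\in\dd y)&=\e^{-\beta_nt}\,p_t(x,y)\,N(y)\dd y,\label{eq:survive}\\
N(x)\,\P^x(\sigma\in\dd s,\ \Pi_\sigma=\pi,\ X_\sigma\in\dd w)&=\e^{-\beta_ns}\,p_s(x,w^\pi)\,N(w)\,\kappa_\pi(\dd w)\dd s.\label{eq:merge}
\end{align}
Moreover $N(x)\P^x=Q^x$.
\end{proposition}

\begin{proof}
\emph{Step 1: before the first merger.} Fix $n$. For a decorated forest $f$ with $n$ leaves, let $\tau_i$ and $\zeta_i$ be the time and place at which the branch $\{i\}$ ends, so that $\sigma=\min_i\tau_i$. Put
\[
L(x,f)=\prod_{i:\,\tau_i<\infty}p_{\tau_i}(x_i,\zeta_i),\qquad \ell(f)=\min_{x\in E^n}L(x,f)>0,\qquad M_x(\dd f)=\frac{\P^x(D\in\dd f)}{L(x,f)} .
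\]
The integral $M_x(\ell)$ lies in $(0,1]$, and for now we set $N(x)=1/M_x(\ell)\in[1,\infty)$. This function is symmetric by label invariance. Subtracting $t$ from all merger times maps $\{\sigma>t\}$ bijectively onto the set of all decorated forests. For a measure $M$, let $\theta_tM$ be the image of $M|_{\{\sigma>t\}}$ under this map. Then $\theta_s\theta_t=\theta_{s+t}$.

Let $S_t(x,\dd y)=\P^x(\sigma>t,X_t\in\dd y)$, and consider $\P^x(\sigma>t,X_t\in\dd y,D_t\in\dd f)$. By the Markov property it equals $S_t(x,\dd y)L(y,f)M_y(\dd f)$. By Definition~\ref{def:BSC}, the conditional density of $X_t$ given $D$ is $p_t(x,y)L(y,D_t)/L(x,D)$ on $\{\sigma>t\}$, so it also equals $p_t(x,y)\dd y\,L(y,f)\,\theta_tM_x(\dd f)$. Hence
\begin{equation}\label{eq:two}
S_t(x,\dd y)\,M_y(\dd f)=p_t(x,y)\dd y\;\theta_tM_x(\dd f).
\end{equation}
Integrating against $\ell(f)$ gives
\begin{equation}\label{eq:S}
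S_t(x,\dd y)=a_t(x)\,p_t(x,y)\,N(y)\dd y,\qquad a_t(x):=(\theta_tM_x)(\ell),
\end{equation}
and $a_t(x)$ is finite because $S_t(x,\cdot)$ is. Insert this into \eqref{eq:two}, divide by $p_t(x,y)$ and integrate over $y$. The result is
\[
\theta_tM_x=a_t(x)\,M,\qquad\text{where }M:=\int N(y)M_y\dd y\text{ satisfies }M(\ell)=1 .
\]

Since $\sigma>0$, we can pick $x$ and $t$ with $a_t(x)>0$. Applying $\theta_s$ shows that $\theta_sM=b(s)M$ with $b(s)=a_{t+s}(x)/a_t(x)$. The function $b$ is measurable and multiplicative. It is positive for small $s$, again because $\sigma>0$. So there is $\beta=\beta_n\in\R$ with
\begin{equation}\label{eq:shift}
\theta_sM=\e^{-\beta s}M,\qquad s>0 .
\end{equation}
For all $x$ and $t$ it follows that $M_x=a_t(x)\e^{\beta t}M$ on $\{\sigma>t\}$. These sets have positive $M$-measure and exhaust the space as $t\downarrow0$. Thus the factor does not depend on $t$, and integrating $\ell$ shows that it is $1/N(x)$. In view of \eqref{eq:S} this proves \eqref{eq:survive}, and also
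\begin{equation}\label{eq:D}
N(x)\,\P^x(D\in\dd f)=L(x,f)\,M(\dd f).
\end{equation}
By \eqref{eq:survive} with $t=1$, $N$ is integrable. We multiply $N$ and $M$ by a common constant so that $\int N=1$, which preserves \eqref{eq:survive}, \eqref{eq:shift} and \eqref{eq:D}. As $t\to\infty$, \eqref{eq:survive} gives
\begin{equation}\label{eq:tail}
\P^x(\sigma>t)\sim\e^{-\beta t}/N(x),
\end{equation}
so $\beta\ge0$.

\emph{Step 2: the first merger.} Fix a merger $\pi\in\cP_n$, and let $\widehat M$ be the measure that Step 1 produces for $|\pi|$ leaves. If the first merger is $\pi$, write $X_\sigma=w=(y,z)$ as before, and identify $D$ with the triple $(s,z,h)$, where $s=\sigma$ and $h=D_\sigma$. Split $L(w,h)=L_1(y,h)L_2(z,h)$ into the factors of the singletons of $\pi$ and those of the other blocks. Let $J(\dd s,\dd w)$ be the left side of \eqref{eq:merge}. We claim that
\[
J(\dd s,\dd w)\,\frac{L(w,h)}{N(w)}\,\widehat M(\dd h)=p_s(x,w^\pi)\,L_1(y,h)\dd y\,M(\dd s,\dd z,\dd h).
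\]
Indeed, both sides are $N(x)$ times the joint law of $(\sigma,X_\sigma,D_\sigma)$ on the event that the first merger is $\pi$. On the left we used the strong Markov property and \eqref{eq:D} at $w$. On the right we used \eqref{eq:D} at $x$ and evaluated the bridges of the singletons at time $s$. This gives $y$ the conditional density $p_s(x,w^\pi)L_1(y,h)/L(x,D)$.

Multiply by $N(w)\ell(h)/L(w,h)$ and integrate over $h$. We obtain
\[
J(\dd s,\dd w)=p_s(x,w^\pi)N(w)\dd y\,\eta(\dd s,\dd z),\qquad
\eta(\dd s,\dd z):=\frac1{\widehat M(\ell)}\int_h\frac{\ell(h)}{L_2(z,h)}M(\dd s,\dd z,\dd h).
\]
The measure $\eta$ does not depend on $x$. It is finite on $\{s>1\}$, because $J$ is finite and $p_s(x,w^\pi)N(w)$ is bounded away from zero there. The shift $\theta_t$ changes $s$ but neither $z$ nor $h$. So by \eqref{eq:shift}, $\e^{\beta s}\eta(\dd s,\dd z)$ is translation invariant in $s$. Therefore $\eta(\dd s,\dd z)=\e^{-\beta s}\dd s\,\nu_\pi(\dd z)$ for a finite measure $\nu_\pi$. This is \eqref{eq:merge}. Since \eqref{eq:merge} determines $\nu_\pi$, the family is symmetric.

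\emph{Step 3: the whole path.} If $\beta_n=0$, finiteness of $\eta$ on $\{s>1\}$ forces $\nu_\pi=0$ for all $\pi\in\cP_n$. Then $\sigma=\infty$ a.s., so $\P^x=\Br^x$, and $N=1$ by \eqref{eq:tail}. If $\beta_n>0$, then $\sigma<\infty$ a.s., so some $\nu_\pi$ is non-zero. Given $\sigma=s$ and the path from time $s$ on, with $X_s=w\in E^\pi$, the earlier path is a bridge from $x$ to $w^\pi$, by Definition~\ref{def:BSC} and \eqref{eq:CK}. Together with \eqref{eq:merge} and the strong Markov property, this shows that the measures $N(x)\P^x$ obey \eqref{eq:Qrec}. Hence they equal $Q^x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nu}]
Choose $c_n>0$ recursively. Put $c_n=1$ if $\beta_n=0$, and otherwise choose it so that the measures $(c_n/c_{|\pi|})\nu_\pi$, $\pi\in\cP_n\setminus\{0_n\}$, have masses summing to $\beta_n$. By \eqref{eq:Qrec}, passing to these measures multiplies $Q^x$ by $c_n$. So they are transition measures.

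For uniqueness, take any transition measures, and suppose that those for fewer than $n$ lineages are determined by the process. If $n$ lineages never merge, \eqref{eq:Qrec} shows that $\nu_\pi=0$ for $\pi\in\cP_n$. Otherwise \eqref{eq:Qrec} gives \eqref{eq:merge} with $N(\cdot)=|Q^{\cdot}|$, and there $N(w)$ is already determined. So the process determines $\beta_n$, and the $\nu_\pi$ up to a common factor. The condition $\sum_\pi|\nu_\pi|=\beta_n$ fixes that factor.
\end{proof}

\subsection{Characterisation of Sampling Consistency}

\subsubsection{Proof of \textup{(ii)}$\,\Rightarrow\,$\textup{(i)} in Theorem~\ref{thm:main}}
Let $P_n$ be the law of the non-spatial $\Xi$-coalescent started from $0_n$, and put $W^x_\gamma=\int W^x_{\gamma,\xi}\dd\xi$. When $\nu_\pi(\dd z)=\lambda_\pi\dd z$, the rates and exponentials in \eqref{eq:Q} make up the density of $P_n$, so
\begin{equation}\label{eq:mix}
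Q^x=\int W^x_\gamma\,P_n(\dd\gamma).
\end{equation}
Let $\gamma$ be a path in $\cP_{n+1}$ and $\gamma'$ its restriction to $[n]$. We claim that for every $x$,
\[
\int W_\gamma^{xy}(X'\in\cdot\,)\dd y=W^x_{\gamma'} .
\]
The process $X'$ does not see the branch $\{n+1\}$, whose mass integrates to one over $y$. So we may erase this branch. If it has no parent, or its parent has at least two other children, what remains is $W^x_{\gamma'}$. Otherwise its parent $v$ has exactly one other child $u$. Then the branches $u$ and $v$ form a single branch of $\gamma'$, and by \eqref{eq:CK} the integral over $\xi_v$ joins their measures correctly. This proves the claim.

The image of $P_{n+1}$ under $\gamma\mapsto\gamma'$ is $P_n$, so \eqref{eq:mix} yields $\int Q^{xy}(X'\in\cdot\,)\dd y=Q^x$. Comparing total masses shows that $\mu_x(\dd y)=|Q^{xy}|\dd y/|Q^x|$ is a probability measure, and it satisfies Definition~\ref{def:cons}.\qed

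\subsubsection{Proof of \textup{(i)}$\,\Rightarrow\,$\textup{(ii)} in Theorem~\ref{thm:main}}
Assume sampling consistency, and take $N$, $\beta_n$ and $\nu_\pi$ from Proposition~\ref{prop:first}. Let $\rho_n(\dd x)=N(x)\dd x$ on $E^n_\circ$. Call a law $\rho$ on $E^{n+1}_\circ$ \emph{admissible} if
\[
\P^\rho(X'\in\cdot\,)=\P^{\rho'} .
\]
Admissible laws exist, since $\delta_x\times\mu_x$ is one. This is our only use of sampling consistency.

\begin{lemma}\label{lem:yaglom}
For every $n\ge1$, the law $\rho_{n+1}$ is admissible.
\end{lemma}

\begin{proof}
Let $\rho$ be admissible, $t>0$, and $A$ a measurable set of paths. Consider the identity
\[
\P^\rho\big(C,\ (X'_{t+u})_{u\ge0}\in A\big)=\E^\rho\big[\mathbf 1_C\,\P^{X'_t}(A)\big].
\]
It holds for $C=\{\sigma'>t\}$, because $X'$ is a copy of the coalescent. It also holds for $C=\{\sigma\le t<\sigma'\}$. On that event lineage $n+1$ has been absorbed by one of the others, so from time $t$ on $X'$ is just $X$ with its blocks renamed, and the Markov property of $X$ and label invariance apply. By subtraction, the identity holds for $C=\{\sigma>t\}$. By the Markov property of $X$, this says that the law $\P^\rho(X_t\in\cdot\mid\sigma>t)$ is admissible.

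By \eqref{eq:survive}, this law has a density proportional to
\[
N(y)\int p_t(x,y)\,\frac{\rho(\dd x)}{N(x)} .
\]
Since $1/N$ is bounded and $p_t\to1$ uniformly, it converges to $\rho_{n+1}$ in total variation as $t\to\infty$. Admissibility is preserved under such limits.
\end{proof}

\begin{lemma}\label{lem:marginal}
For every $x\in E^n_\circ$ we have $\int N(xy)\dd y=N(x)$. In particular, under $\P^{\rho_{n+1}}$ the process $X'$ has law $\P^{\rho_n}$.
\end{lemma}

\begin{proof}
Let $N^+(x)=\int N(xy)\dd y$, the density of $\rho_{n+1}'$. Under $\P^{\rho_{n+1}}$, compare the density of $(X'_0,X'_t)$ at $(x,w)$ on the event $\{\sigma>t\}$ with its density on the larger event $\{\sigma'>t\}$. The first is found by integrating out the last coordinates in \eqref{eq:survive} for $n+1$ lineages. The second follows from Lemma~\ref{lem:yaglom} and \eqref{eq:survive} for $n$ lineages. For almost all $(x,w)$ we get
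\[
\e^{-\beta_{n+1}t}\,p_t(x,w)\,N^+(w)\ \le\ N^+(x)\,\e^{-\beta_nt}\,p_t(x,w)\,\frac{N(w)}{N(x)} .
\]
Cancel $p_t(x,w)$ and let $t\downarrow0$ along a sequence. Then $N^+(w)/N(w)\le N^+(x)/N(x)$ for almost all $(x,w)$, so $N^+/N$ is a.e.\ constant. Both $N^+$ and $N$ are probability densities, hence $N^+=N$ a.e.

To remove the null set, note that by \eqref{eq:survive}, for every $x$,
\[
\e^{-\beta_nt}\int p_t(x,w)N(w)\dd w=N(x)\,\P^x(\sigma>t)\ \uparrow\ N(x)\qquad\text{as }t\downarrow0 .
\]
Use this for $n+1$ lineages and integrate over the last coordinate. By monotone convergence,
\[
N^+(x)=\lim_{t\downarrow0}\int p_t(x,w)N^+(w)\dd w=\lim_{t\downarrow0}\int p_t(x,w)N(w)\dd w=N(x).\qedhere
\]
\end{proof}

As on the diagonal of a rate matrix, put $\kappa_{0_n}(\dd w)=-\beta_n\dd w$. For $\pi\in\cP_n$ we identify $E^{\pi+B}$ with $E^\pi$. Since $\{n+1\}$ is a singleton of $\pi^*$, we can write $\kappa_{\pi^*}(\dd w,\dd y)=\bar\kappa_{\pi^*}(\dd w)\dd y$, where $w\in E^\pi$ and $y\in E$.

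\begin{lemma}\label{lem:rec}
For all $n\ge1$ and $\pi\in\cP_n$, including $\pi=0_n$,
\begin{equation}\label{eq:rec}
\kappa_\pi=\bar\kappa_{\pi^*}+\sum_{B\in\pi}\kappa_{\pi+B} .
\end{equation}
\end{lemma}

\begin{proof}
Integrate \eqref{eq:survive} and \eqref{eq:merge} over $x$, which removes the heat kernels. We see that the measures $N\kappa_\pi$ are finite, and by the strong Markov property, for $g\in C_b(\cX)$,
\[
\E^{\rho_n}g(X_t)=\e^{-\beta_nt}\int g(w)N(w)\dd w+\sum_{\pi\ne0_n}\int_0^t\e^{-\beta_ns}\int\E^w[g(X_{t-s})]\,N(w)\,\kappa_\pi(\dd w)\dd s .
\]
By right-continuity, $\E^wg(X_u)\to g(w)$ boundedly as $u\downarrow0$. Therefore
\begin{equation}\label{eq:gen}
\frac{\dd}{\dd t}\Big|_{t=0}\E^{\rho_n}g(X_t)=\sum_{\pi\in\cP_n}\int_{E^\pi_\circ}g(w)\,N(w)\,\kappa_\pi(\dd w).
\end{equation}
By Lemma~\ref{lem:marginal}, $\E^{\rho_n}g(X_t)=\E^{\rho_{n+1}}g(X'_t)$. Take $g$ vanishing outside one set $E^\pi_\circ$, and apply \eqref{eq:gen} to both sides. The partitions that restrict to $\pi$ are $\pi^*$ and the $\pi+B$. As $g$ is arbitrary, we find
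\[
N(w)\,\kappa_\pi(\dd w)=\Big(\int N(wy)\dd y\Big)\bar\kappa_{\pi^*}(\dd w)+\sum_{B\in\pi}N(w)\,\kappa_{\pi+B}(\dd w).
\]
By Lemma~\ref{lem:marginal} the bracket equals $N(w)$ for every $w\in E^\pi_\circ$, and we can divide by it.
\end{proof}

We now show, by induction on $k$, that every $\kappa_\pi$ is invariant under translating the location of any one block of size $k$. For $k=1$ this holds by the definition of $\kappa_\pi$. Consider a partition of some $[n+1]$ and one of its blocks of size $k+1$. By symmetry we may assume that this block contains $n+1$. The partition is then $\pi+B$, with $B\in\pi\in\cP_n$ and $|B|=k$. By \eqref{eq:rec},
\[
\kappa_{\pi+B}=\kappa_\pi-\bar\kappa_{\pi^*}-\sum_{C\in\pi,\ C\ne B}\kappa_{\pi+C} .
\]
In every partition on the right, $B$ is a block of size $k$. So the right side is invariant under translating the coordinate $B$, which completes the induction.

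Thus each $\kappa_\pi$ is translation invariant on the torus $E^\pi$. For every merger $\pi$ it follows that $\nu_\pi(\dd z)=\lambda_\pi\dd z$, where $\lambda_\pi\ge0$ depends only on the block sizes. Now \eqref{eq:rec} reduces to \eqref{eq:rates}, so by Theorem~\ref{thm:xi} the $\lambda_\pi$ are the rates of a $\Xi$-coalescent. Finally, \eqref{eq:gen} with $g=1$ gives $\beta_n=\sum_{\pi\ne0_n}\lambda_\pi$. By Proposition~\ref{prop:first} and Definition~\ref{def:nu}, the measures $\lambda_\pi\dd z$ are therefore the transition measures of the process.\qed

\appendix

\section{Existence (Proposition~\ref{prop:exist})}\label{app}

Let $\nu_\pi(\dd z)=\lambda_\pi\dd z$ and $\beta_n=\sum_{\pi\ne0_n}\lambda_\pi$. Define $Q^x$ by \eqref{eq:Q}, and put $N(x)=|Q^x|\in(0,\infty]$. If $\beta_n=0$ then $N=1$ on $E^n_\circ$. Integrating \eqref{eq:Qrec} over $x$ shows by induction that $\int N(x)\dd x=1$ for every $n$.

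\begin{lemma}\label{lem:cont}
The function $N$ is finite and continuous on $E^n_\circ$. If $\beta_n>0$, $\pi\in\cP_n$ is a merger, and $\varphi$ is measurable with $|\varphi(s,w)|\le N(w)$, then the same is true of
\[
I_\pi\varphi(x)=\int_0^\infty\e^{-\beta_ns}\int_{E^\pi}p_s(x,w^\pi)\,\varphi(s,w)\dd w\dd s .
\]
\end{lemma}

\begin{proof}
We use induction on $n$, and may assume $\beta_n>0$. By \eqref{eq:Qrec} we have $N=\sum_\pi\lambda_\pi I_\pi N$, so it suffices to treat $I_\pi\varphi$. For fixed $s$ the inner integral is continuous in $x$, because $N$ is integrable. By dominated convergence, it is enough to bound it by $C(1+s^{-1/2})$ for all $x$ near a given $x_0\in E^n_\circ$.

The heat kernel is bounded, uniformly in $s>0$, on pairs of points at distance at least $\varepsilon>0$. So if $x_0$ is not of the form $w^\pi$, the inner integral is at most $C\int N=C$ in absolute value. Suppose instead that $x_0=w_0^\pi$. By the definition of $E^n_\circ$, this means that $d=1$, that $\pi$ merges a single pair $\{i,j\}$, and that $w_0\in E^\pi_\circ$. By induction $N$ is bounded on an open neighbourhood $U$ of $w_0$. The integral over $w\notin U$ is bounded as before. The integral over $U$ is at most a constant times
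\[
\int p_s(x,w^\pi)\dd w=p_{2s}(x_i,x_j)\le C(1+s^{-1/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Put $\P^x=Q^x/N(x)$, and extend to other initial partitions by renaming blocks. Right-continuity, label invariance and the bridge property of Definition~\ref{def:BSC} hold by construction. Three properties remain.

\emph{The paths stay in $\cX$.} The complement of $E^n_\circ$ is a finite union of subtori of codimension at least two, which Brownian motion from $x\in E^n_\circ$ does not hit. A bridge from $x$ is absolutely continuous with respect to Brownian motion on every shorter time interval, so it does not hit them before its terminal time. In \eqref{eq:Qrec}, almost every $w$ lies in $E^\pi_\circ$, and the claim follows by induction on $n$.

\emph{The Markov property.} Fix $t>0$ and a path $\gamma$ that does not jump at $t$. Cut all branches alive at time $t$ using \eqref{eq:CK}. This gives $W^x_\gamma=V^x_\gamma(\dd\omega)\otimes W^{\omega_t}_{\gamma(t+\cdot)}$, where $V^x_\gamma$ is a measure on paths $\omega$ over $[0,t]$ that depends only on $\gamma|_{[0,t]}$. Average over $\gamma$ as in \eqref{eq:mix}, and use the Markov property of the $\Xi$-coalescent. With $V^x=\int V^x_\gamma P_n(\dd\gamma)$ we get
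\[
Q^x=V^x(\dd\omega)\otimes Q^{\omega_t}=\big(N(\omega_t)V^x(\dd\omega)\big)\otimes\P^{\omega_t},
\]
which is the Markov property of $\P^x$ at time $t$.

\emph{The semigroup preserves $C_b(\cX)$.} Let $|g|\le1$ and $t>0$. The case $\beta_n=0$ is that of Brownian motion. Otherwise split \eqref{eq:Qrec} according to whether $s>t$, and in that case cut the bridge at time $t$. With $\varphi(s,w)=\mathbf 1_{\{s\le t\}}N(w)\E^wg(X_{t-s})$ this gives
\[
N(x)\,\E^xg(X_t)=\e^{-\beta_nt}\int p_t(x,y)g(y)N(y)\dd y+\sum_{\pi\ne0_n}\lambda_\pi I_\pi\varphi(x).
\]
The first term is continuous in $x$ because $N$ is integrable. The other terms, and $N$ itself, are continuous by Lemma~\ref{lem:cont}.
\end{proof}

\end{document}
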